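\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Hilb}{\mathsf{Hilb}^n(\mathbb{C}^2)}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\tr}{\operatorname{\mathsf{trace}}}
\newcommand{\MD}{\mathsf{M}_D}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\GG}{\mathsf{G}}

\begin{document}
\setcounter{section}{-1}

\title[The genus 1 divisor invariant of $\Hilb$]
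{The genus 1 divisor invariant of $\Hilb$ and Getzler's relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Iribar L\'opez, Pandharipande, and
Tseng for the genus 1 Gromov-Witten series of $\Hilb$ with a divisor
insertion. By Getzler's relation, the genus 1 series of an idempotent of the
quantum product has the same polar part along $t_2=0$ as its degree 0 term.
The divisor series is determined by the resulting residue and by divisibility
by $t_1+t_2$. The correspondence with families of local curves is not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hilbert schemes}
Let $\T=(\CC^*)^2$ act on $\CC^2$ with tangent weights $t_1,t_2$ at the origin,
and consider the induced action on the Hilbert scheme $X=\Hilb$ of colength $n$
ideals $\cI\subset\CC[x,y]$. Let $\Part(n)$ be the set of partitions of $n$.
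For $\mu\in\Part(n)$, we write $m_k(\mu)$ for the number of parts equal to $k$.
Two objects are attached to $\mu$:

\vspace{6pt}
\noindent $\bullet$ The $\T$-fixed point
$\cI_\mu=(x^{j-1}y^{i-1})_{(i,j)\notin\mu}$. Here $(i,j)\in\mu$ means
$j\leq\mu_i$.

\vspace{6pt}
\noindent $\bullet$ The Nakajima class $|\mu\ra=[V_\mu]/\prod_i\mu_i$, where
$V_\mu\subset X$ is the closure of the locus of subschemes whose connected
components have lengths $\mu_1,\mu_2,\ldots$.

\vspace{6pt}
\noindent The ideals $\cI_\mu$ are all the fixed points, and the classes
$|\mu\ra$ form a $\QQ[t_1,t_2]$-basis of $H^*_\T(X)$, see \cite{Nak,OP}. Let
$D=c_1(\cO/\cI)$ be the tautological divisor. We have $D=0$ for $n=1$ and
$D=-|2,1^{n-2}\ra$ for $n\geq2$.

\subsection{Quantum cohomology}
Curve degrees are measured by $D$. The $\T$-equivariant Gromov-Witten invariants
of $X$, defined by localization, form series
\[
\la\gamma_1,\ldots,\gamma_r\ra_g
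=\sum_{d\geq0}\la\gamma_1,\ldots,\gamma_r\ra_{g,d}\,q^d\ \in\ \QQ(t_1,t_2)[[q]]\,.
\]
Let $\MD=D\,\star$ be the operator of small quantum multiplication by $D$, and
let
\[
f_k=\frac{k^2}{2}\,\frac{(-q)^k+1}{(-q)^k-1}-\frac{k}{2}\,\frac{(-q)+1}{(-q)-1}\,,
\qquad f_\mu=\sum_i f_{\mu_i}\,.
\]
We will use the following consequences of \cite[Theorem 1]{OP} and
\cite[Section 3.4]{OP}.

\vspace{8pt}
\noindent{\bf Theorem A} (Okounkov-Pandharipande).
{\em
\begin{enumerate}
\item[(i)] In the Nakajima basis,
\[
\MD\,|\mu\ra=(t_1+t_2)f_\mu\,|\mu\ra+\mathsf{J}\,|\mu\ra+t_1t_2\,\mathsf{S}\,|\mu\ra\,,
\]
where $\mathsf{J}\,|\mu\ra$ and $\mathsf{S}\,|\mu\ra$ are $\QQ$-linear
combinations of classes $|\nu\ra$, with $\nu$ obtained from $\mu$ by joining two
parts and by splitting one part respectively.
\item[(ii)] In every genus, the invariants of degree $d>0$ with insertions in
$H^*_\T(X)$ vanish along $t_1+t_2=0$.
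\end{enumerate}}
\vspace{8pt}

By (i), the normalized trace of $\MD$ is
\[
\Tr_n=\frac{\tr(\MD)}{t_1+t_2}=\sum_{\mu\in\Part(n)}f_\mu\,.
\]
We set $\Tr_0=0$. Since $f_1=0$, also $\Tr_1=0$.

\subsection{The genus 1 invariant}
The purpose of the paper is to give a new proof of the main formula of Iribar
L\'opez, Pandharipande, and Tseng \cite[Theorem 1]{IPT}. Let
$\sigma_{-1}(m)=\sum_{j|m}1/j$.

\begin{thm}\label{main}
For all $n\geq1$,
\[
\la D\ra_1^{\Hilb}=-\frac1{24}\,\frac{(t_1+t_2)^2}{t_1t_2}
\left(\Tr_n+\sum_{k=2}^{n-1}\sigma_{-1}(n-k)\,\Tr_k\right).
\]
\end{thm}

Both sides are $0$ for $n=1$, so we assume $n\geq2$ from now on.

\subsection{The pole along \texorpdfstring{$t_2=0$}{t2=0}}
Let $R\subset\QQ(t_1,t_2)$ be the local ring of functions with no pole along
$t_2=0$, and let
\[
H=H^*_\T(X)\otimes_{\QQ[t_1,t_2]}R\,.
\]
We will see in Section \ref{sec:idem} that $H[[q]]$ has an $R[[q]]$-basis
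$\{\epsilon_\mu\}_{\mu\in\Part(n)}$ of orthogonal idempotents for $\star$, where
$\epsilon_\mu|_{q=0}$ restricts to $1$ at $\cI_\mu$ and to $0$ at the other
fixed points. Define
\[
h_\mu=\sum_{k\geq1}\ \sum_{j=1}^{m_k(\mu)}\frac1j\,.
\]

\begin{thm}\label{pole}
For all $\mu\in\Part(n)$,
\[
\la\epsilon_\mu\ra_1+\frac{h_\mu}{24\,t_2}\ \in\ R[[q]]\,.
\]
\end{thm}

In particular, every 1-point series in genus 1 with insertion in $H^*_\T(X)$ has
at most a simple pole along $t_2=0$, and the residue is determined by the small
quantum product.

\subsection{Proof strategy}
Getzler's relation, evaluated on idempotents, expresses
$q\frac{d}{dq}\la\epsilon_\mu\ra_1$ by traces of genus 0 operators. These traces
have no pole along $t_2=0$, so they never have to be calculated: the pole of
$\la\epsilon_\mu\ra_1$ is that of its degree 0 term. Theorem \ref{pole} follows.

Modulo $t_2$, the operator $\MD$ is triangular, and its eigenvalue on
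$\epsilon_\mu$ is $t_1f_\mu$. Homogeneity, symmetry, and Theorem A(ii) then give
\begin{equation}\label{harmonic}
\la D\ra_1=-\frac1{24}\,\frac{(t_1+t_2)^2}{t_1t_2}\sum_{\mu\in\Part(n)}h_\mu f_\mu\,,
\end{equation}
and Theorem \ref{main} is a rearrangement of the sum. Apart from foundational
facts about $X$ and the axioms of Gromov-Witten theory, the only inputs are
Theorem A and Getzler's relation.

\subsection{Earlier work}
The case $n=2$ is due to Pandharipande and Tseng \cite{PT}. The proof for all
$n$ in \cite{IPT} starts from the correspondence of \cite{PT} between $\Hilb$
and families of local curves, which rests on the Givental-Teleman classification
and on analytic continuation in $q$. A connected/disconnected calculus and a
degeneration then reduce the problem to a Hodge integral for the universal
elliptic curve, which is evaluated by comparison with a fixed elliptic target.
None of these steps is required here. Theorem \ref{main} is shown in
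\cite{IPT,IL} to be equivalent to the evaluation of that Hodge integral and to a
multiplicative property of Noether-Lefschetz cycles on $\mathcal{A}_g$. We
neither use nor reprove the equivalences.

Getzler's equation was solved in canonical coordinates by Dubrovin and Zhang
\cite[Section 6]{DZ}, see also Liu \cite{Liu}. Proposition \ref{getz} below is a
form of their calculation. The idea of fixing the constants of integration by
the tangent weights at fixed points comes from Givental's genus 1 formula
\cite{Giv}. Arguments which determine equivariant integrals from their
denominators and from divisibility by $t_1+t_2$ appear in \cite{MNOP,OP}.

The closest recent work is by Tseng and Yan \cite{TY}, who extend Theorem
\ref{main} to framed sheaves of higher rank by calculating residues in the
framing parameters. Their proof takes Theorem \ref{main} as an input. The new
point here is that the residue along $t_2=0$ can be calculated directly and
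determines the rank 1 series.

\section{Idempotents}\label{sec:idem}

\subsection{Fixed points}
Each box of $\mu$, with arm length $a$ (along its row) and leg length $l$,
contributes the two tangent weights
\begin{equation}\label{weights}
(a+1)t_1-l\,t_2\,,\qquad -a\,t_1+(l+1)t_2
\end{equation}
at $\cI_\mu$, see \cite[Chapter 5]{Nak}. The weights of $\cO/\cI$ at $\cI_\mu$
are $-(j-1)t_1-(i-1)t_2$ for $(i,j)\in\mu$.

\begin{lem}\label{split}
Restriction to the fixed points is an isomorphism of rings $H\to R^{\Part(n)}$.
\end{lem}

\begin{proof}
Since $H$ is free, the map is injective by the localization theorem. Modulo
$t_2$, the weights of $\cO/\cI$ at $\cI_\mu$ record the column lengths of $\mu$,
so the Chern classes of $\cO/\cI$ separate the fixed points. The image modulo
$t_2$ is therefore a unital subalgebra of $\QQ(t_1)^{\Part(n)}$ which separates
points, hence the whole algebra. Surjectivity follows from Nakayama's lemma.
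\end{proof}

Let $\mathsf{1}_\mu\in H$ be the class which restricts to $1$ at $\cI_\mu$ and
to $0$ at the other fixed points.

\subsection{The large quantum product}
Let $\{\gamma_\alpha\}$ be the Nakajima basis, let $\{\gamma^\alpha\}$ be the
dual basis for the equivariant intersection pairing, and let
$\mathsf{s}=\sum s_\alpha\gamma_\alpha$ with formal variables $s_\alpha$. Define
\[
\lla a_1,\ldots,a_r\rra_g=\sum_{k\geq0}\frac1{k!}
\la a_1,\ldots,a_r,\underbrace{\mathsf{s},\ldots,\mathsf{s}}_{k}\ra_g\,,
\qquad
\cc(a_1,\ldots,a_r)=\sum_\alpha\lla a_1,\ldots,a_r,\gamma_\alpha\rra_0\,\gamma^\alpha\,,
\]
where $r\geq2$ in the second formula. Both are extended multilinearly to the
free module
\[
\widehat{H}=H\otimes_R\widehat{R}\,,\qquad \widehat{R}=R[[q,\{s_\alpha\}]]\,.
\]
We write the large quantum product as $ab=\cc(a,b)$.

The Hilbert-Chow morphism is projective with affine target, so the evaluation
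maps $\Mbar_{g,r}(X,d)\to X$ are proper. For insertions in $H^*_\T(X)$, every
coefficient of $\cc(a_1,\ldots,a_r)$ is a push-forward along an evaluation map,
and hence lies in $H^*_\T(X)$ without localization. Therefore,
\begin{equation}\label{integral}
\cc(\widehat{H},\ldots,\widehat{H})\subset\widehat{H}\,.
\end{equation}
In particular, $\widehat{H}$ is a commutative $\widehat{R}$-algebra which
reduces to the ring $H$ at $q=\mathsf{s}=0$. By Hensel's lemma, the classes
$\mathsf{1}_\mu$ lift uniquely to orthogonal idempotents $v_\mu\in\widehat{H}$,
and these form an $\widehat{R}$-basis. We define $\epsilon_\mu$ and $e_\mu$ by
\[
\epsilon_\mu=v_\mu|_{\mathsf{s}=0}\,,\qquad
D=\sum_\mu e_\mu\,\epsilon_\mu\,,\qquad e_\mu\in R[[q]]\,.
\]
Then $\MD\,\epsilon_\mu=e_\mu\,\epsilon_\mu$.

\subsection{Eigenvalues}
We write $\lambda\succeq\nu$ if $\lambda$ is obtained from $\nu$ by repeatedly
joining parts, with $\lambda=\nu$ allowed.

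\begin{lem}\label{support}
The restriction of $|\nu\ra$ to $\cI_\lambda$ is divisible by $t_2$ unless
$\lambda\succeq\nu$.
\end{lem}

\begin{proof}
Reduction modulo $t_2$ is restriction to the subtorus $\T'=\CC^*\times\{1\}$.
The ideals
\[
\mathcal{J}_b=\bigoplus_{j\geq1}\ x^{j-1}\prod_{i\,:\,\lambda_i\geq j}(y-ib)\cdot\CC[y]\,,
\qquad b\in\CC\,,
\]
form a connected family of $\T'$-fixed points of $X$ with
$\mathcal{J}_0=\cI_\lambda$. A $\T'$-equivariant class therefore has the same
restriction to $\cI_\lambda$ and to $\mathcal{J}_1$. The components of the
subscheme defined by $\mathcal{J}_1$ have lengths $\lambda_1,\lambda_2,\ldots$,
so $\mathcal{J}_1\notin V_\nu$ unless $\lambda\succeq\nu$.
\end{proof}

\begin{prop}\label{eigen}
For all $\mu\in\Part(n)$, we have $e_\mu|_{t_2=0}=t_1f_\mu$.
\end{prop}

\begin{proof}
We work modulo $t_2$. By Theorem A(i), $\MD$ is triangular with respect to
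$\succeq$, with diagonal entries $t_1f_\mu$. For $k\geq2$, the function $f_k$
has a pole when $-q$ is a primitive $k^{th}$ root of unity, while
$f_1,\ldots,f_{k-1}$ do not. Hence $f_2,f_3,\ldots$ are linearly independent
over $\QQ$, and the diagonal entries are distinct. So there is a permutation
$\pi$ of $\Part(n)$ for which $\epsilon_{\pi(\mu)}$ spans the eigenspace of
$t_1f_\mu$.

The span of $\{\,|\nu\ra\,\}_{\nu\succeq\mu}$ is $\MD$-invariant, and $t_1f_\mu$
is an eigenvalue on it. The span therefore contains $\epsilon_{\pi(\mu)}$ and,
after setting $q=0$, contains $\mathsf{1}_{\pi(\mu)}$. Thus some $|\nu\ra$ with
$\nu\succeq\mu$ has nonzero restriction to $\cI_{\pi(\mu)}$. By Lemma
\ref{support}, $\pi(\mu)\succeq\nu\succeq\mu$. A permutation of a finite
partially ordered set with $\pi(\mu)\succeq\mu$ for all $\mu$ is the identity.
\end{proof}

\section{The pole along \texorpdfstring{$t_2=0$}{t2=0}}

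\subsection{Getzler's relation}
The equivariant Gromov-Witten classes of $X$ form a cohomological field theory
over $\QQ(t_1,t_2)[[q]]$, see \cite{PT}. By the splitting axioms, the relation
of \cite{Get} among codimension 2 strata of $\Mbar_{1,4}$ yields the following
equation, which we take in the form of \cite[Equation (6.1)]{DZ}.

\vspace{8pt}
\noindent{\bf Theorem B} (Getzler).
{\em For all $v\in\widehat{H}$,
\[
3\lla v^2,v^2\rra_1-4\lla v^3,v\rra_1-\lla\cc(v^2,v,v)\rra_1
+2\lla v\,\cc(v,v,v)\rra_1+\GG(v)=0\,,
\]
where
\begin{multline*}
\GG(v)=\frac16\tr\,\cc\big(\cc(v,v,v),v,-\big)
+\frac1{24}\tr\,\cc\big(\cc(v,v,v,v),-\big)\\
-\frac14\tr\,\cc\big(v,v,\cc(v,v,-)\big)\,.
\end{multline*}}

By \eqref{integral}, the three traces are traces of endomorphisms of the free
$\widehat{R}$-module $\widehat{H}$. Hence
\begin{equation}\label{Greg}
\GG(v)\in\widehat{R}\,.
\end{equation}
No other property of $\GG$ will be used.

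\subsection{Evaluation on idempotents}
For $a=\sum a_\alpha\gamma_\alpha\in\widehat{H}$, let
$\nabla_a=\sum a_\alpha\frac{\partial}{\partial s_\alpha}$ act on functions and
on coefficients in the basis $\{\gamma_\alpha\}$. From the definitions,
\begin{align}
\nabla_a(bb')&=\cc(a,b,b')+b'\,\nabla_ab+b\,\nabla_ab'\,,\label{leib0}\\
\nabla_a\lla b\rra_1&=\lla a,b\rra_1+\lla\nabla_ab\rra_1\,.\label{leib1}
\end{align}
An idempotent $v$ satisfies $(1-2v)^2=1$ and, by \eqref{leib0},
\begin{equation}\label{didem}
\cc(a,v,v)=(1-2v)\,\nabla_av\,.
\end{equation}

\begin{prop}\label{getz}
For all $\mu,\nu\in\Part(n)$, we have
$\nabla_{v_\nu}\lla v_\mu\rra_1\in\widehat{R}$.
\end{prop}

\begin{proof}
Let $v\in\widehat{H}$ be an idempotent. By Theorem B, \eqref{didem}, and
\eqref{leib1},
\begin{equation}\label{key}
\GG(v)=\lla v,v\rra_1+\lla(1-2v)\,\cc(v,v,v)\rra_1
=\lla v,v\rra_1+\lla\nabla_vv\rra_1=\nabla_v\lla v\rra_1\,.
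\end{equation}
Together with \eqref{Greg}, this proves the case $\mu=\nu$.

Now let $u=v_\nu$ and $v=v_\mu$ with $\mu\neq\nu$. We recall the standard
argument for $\nabla_uv=\nabla_vu$. Apply $\nabla_v$ to $uv=0$ and use
\eqref{didem} to obtain
\[
(1-2v)\,\nabla_uv=-v\,\nabla_vu-u\,\nabla_vv\,.
\]
Multiplying by $v$ gives $v\,\nabla_uv=v\,\nabla_vu$, and multiplying by
$w=1-u-v$ gives $w\,\nabla_uv=0$. The same equations hold with $u$ and $v$
exchanged. So $\nabla_uv-\nabla_vu$ is annihilated by $u$, $v$, and $w$, and is
therefore $0$.

By \eqref{leib1}, we have $\nabla_u\lla v\rra_1=\nabla_v\lla u\rra_1$. Equation
\eqref{key} for the idempotents $u+v$, $u$, and $v$ then yields
\[
2\,\nabla_u\lla v\rra_1=\GG(u+v)-\GG(u)-\GG(v)\ \in\ \widehat{R}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{pole}}
Let $\partial=\nabla_D-q\frac{\partial}{\partial q}$. By the divisor equation,
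$\partial$ annihilates the series $\lla\gamma_\alpha\rra_1$ and the structure
constants of the large quantum product. Applying $\partial$ to $v_\mu^2=v_\mu$
gives $(1-2v_\mu)\,\partial v_\mu=0$, so $\partial v_\mu=0$. Therefore
$\partial\lla v_\mu\rra_1=0$. After setting $\mathsf{s}=0$, we find
\[
q\frac{d}{dq}\la\epsilon_\mu\ra_1
=\sum_\nu e_\nu\cdot\nabla_{v_\nu}\lla v_\mu\rra_1\big|_{\mathsf{s}=0}\ \in\ R[[q]]
\]
by Proposition \ref{getz}. So every coefficient of $\la\epsilon_\mu\ra_1$ lies
in $R$, except possibly the constant term $\la\mathsf{1}_\mu\ra_{1,0}$.

The space of degree 0 maps is $\Mbar_{1,1}\times X$, with obstruction bundle
$\mathbb{E}^\vee\otimes T_X$, where $\mathbb{E}$ is the Hodge bundle. By
localization,
\begin{equation}\label{degzero}
\la\mathsf{1}_\mu\ra_{1,0}=-\frac1{24}\int_X\mathsf{1}_\mu\cdot c_{2n-1}(T_X)
=-\frac1{24}\sum_{w}\frac1w\,,
\end{equation}
where $w$ runs over the tangent weights at $\cI_\mu$. The only weights
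\eqref{weights} which are not units of $R$ are the weights $(l+1)t_2$ of the
boxes with $a=0$. These boxes are the ends of the rows. At the ends of the rows
of length $k$, the leg lengths are $0,1,\ldots,m_k(\mu)-1$. Hence
$\sum_w1/w\in h_\mu/t_2+R$. \qed

\section{The invariant \texorpdfstring{$\la D\ra_1$}{<D>}}

\subsection{Dependence on the equivariant parameters}
The coefficients of $\la D\ra_1$ are constrained by the following standard
considerations.

\begin{lem}\label{shape}
For all $d\geq0$, the invariant $\la D\ra_{1,d}$ is a Laurent polynomial in
$t_1/t_2$ which is symmetric in $t_1,t_2$ and vanishes along $t_1+t_2=0$.
\end{lem}

\begin{proof}
The class $-(t_1t_2)^{n-1}D$ is the Nakajima class of $(2,1^{n-2})$ with every
part weighted by the origin of $\CC^2$, see \cite[Section 3.3]{OP}. It is
supported on a compact fiber of the Hilbert-Chow morphism. Since the evaluation
map is proper, $(t_1t_2)^{n-1}\la D\ra_{1,d}$ is a polynomial. Since
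$\Mbar_{1,1}(X,d)$ has virtual dimension $1$, the invariant $\la D\ra_{1,d}$ is
homogeneous of degree $0$. Exchanging $x$ and $y$ gives the symmetry.

For $d>0$, the vanishing is Theorem A(ii). For $d=0$, it follows from
\eqref{degzero}: along $t_1+t_2=0$, the two weights \eqref{weights} of each box
become $\pm(a+l+1)t_1$, and their reciprocals cancel.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have $\la D\ra_1=\sum_\mu e_\mu\la\epsilon_\mu\ra_1$. By Theorem \ref{pole}
and Proposition \ref{eigen},
\begin{equation}\label{residue}
\la D\ra_1\ \in\ -\frac1{24}\,\frac{t_1}{t_2}\sum_\mu h_\mu f_\mu+R[[q]]\,.
\end{equation}
In particular, the pole along $t_2=0$ is at most simple. By Lemma \ref{shape},
\[
\la D\ra_1=A\cdot\left(\frac{t_1}{t_2}+\frac{t_2}{t_1}\right)+B
\]
with $A,B\in\QQ[[q]]$, and the vanishing along $t_1+t_2=0$ forces $B=2A$.
Reading off $A$ from \eqref{residue}, we obtain formula \eqref{harmonic}.

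It remains to rearrange the sum. For $j,k\geq1$ with $jk\leq n$, deleting $j$
parts equal to $k$ is a bijection
\[
\{\mu\in\Part(n)\mid m_k(\mu)\geq j\}\ \longrightarrow\ \Part(n-jk)\,,
\qquad\mu\mapsto\nu\,,
\]
under which $f_\mu=f_\nu+jf_k$. Therefore,
\begin{align*}
\sum_{\mu\in\Part(n)}h_\mu f_\mu
&=\sum_{jk\leq n}\ \sum_{\mu\,:\,m_k(\mu)\geq j}\frac{f_\mu}{j}\\
&=\sum_{jk\leq n}\frac{\Tr_{n-jk}}{j}+\sum_{\mu\in\Part(n)}\sum_k m_k(\mu)f_k\\
&=\sum_{m=1}^n\sigma_{-1}(m)\,\Tr_{n-m}+\Tr_n\,.
\end{align*}
Since $\Tr_0=\Tr_1=0$, the last line is the factor in Theorem \ref{main}. \qed

\section{Calculations}

We compare the results with the table of \cite[Section 5]{IPT} for $n=3$, where
\[
f_2=\frac{q+1}{q-1}\,,\qquad f_3=\frac{3(q^2-1)}{q^2-q+1}\,,\qquad
h_{(3)}=1\,,\qquad h_{(2,1)}=2\,.
\]

\vspace{6pt}
\noindent $\bullet$ The sum in \eqref{harmonic} is
\[
f_3+2f_2=\frac{5q^3-3q^2-3q+5}{(q-1)(q^2-q+1)}\,,
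\]
as in the entry for $\la D\ra_1=-\la(2,1)\ra_1$.

\vspace{6pt}
\noindent $\bullet$ Theorem \ref{pole} can also be tested on an insertion which
is not a divisor. The formula of \cite{OP} for $\MD$ gives
$D\star D=t_1f_2\,D+3\,|3\ra$ modulo $t_2$. By Proposition \ref{eigen},
$|3\ra=\frac13\,t_1^2f_3(f_3-f_2)\,\epsilon_{(3)}$ modulo $t_2$. Hence
\[
\Big(t_2\,\la(3)\ra_1\Big)\Big|_{t_2=0}
=-\frac{t_1^2}{24}\cdot\frac{2q^4-q^3-6q^2-q+2}{(q^2-q+1)^2}\,,
\]
which is the residue of the entry for $\la(3)\ra_1$.

\end{document}
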